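\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Del}{\Delta_n}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\lec}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\limst}{\stackrel{\mathrm{st}}{\Longrightarrow}}
\newcommand{\limL}{\stackrel{L^1}{\Longrightarrow}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
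\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the high-frequency central limit theorem\\ for parabolic stochastic PDEs with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chong's stable central limit theorem for variation functionals of the stochastic heat equation with multiplicative noise, white in time and with a Riesz covariance of order $\al\in(0,1)$ in space. The proof rests on one estimate: conditioned on the past $m$ sampling steps earlier, each centered summand is of order $m^{-\theta}$ for some $\theta>\frac12$. This estimate follows by using the same It\^o formula twice, and it reduces the theorem to a martingale central limit theorem.
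\end{abstract}

\section{Introduction}\label{sect:intro}

Let $u$ solve the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_t u(t,x)=\tfrac12\Delta u(t,x)+\si(u(t,x))\dot W(t,x),\qquad u(0,x)=u_0(x),\qquad t>0,\ x\in\R^d,
\end{equation}
where $\si$ is Lipschitz and the Gaussian noise $\dot W$ is white in time, with spatial covariance proportional to $|x-y|^{-\al}$ for some $\al\in(0,1)$. At a fixed point $x$, an increment of $u$ over a time step $\Del\to0$ has size $\tau_n\asymp\Del^H$, where
\[
H:=\tfrac12-\tfrac\al4\in\bigl(\tfrac14,\tfrac12\bigr).
\]
The variation functionals
\[
V^n_f(u,t)=\Del\sum_{i=1}^{[t/\Del]}f\biggl(\frac{u(i\Del,x)-u((i-1)\Del,x)}{\tau_n}\biggr),
\]
which include the power variations $f(z)=|z|^p$, converge to $V_f(u,t)=\int_0^t\mu_f(\si^2(u(s,x)))\,\dd s$, where $\mu_f(w)$ is the mean of $f$ under $N(0,w)$. Chong \cite{ChongM} proved that for smooth even $f$ there is also a \emph{central limit theorem (CLT)}
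\begin{equation}\label{eq:CLT0}
\frac1{\sqrt\Del}\Bigl(V^n_f(u,t)-V_f(u,t)\Bigr)\limst\calz
\end{equation}
with a centered mixed Gaussian limit $\calz$. The purpose of this paper is to give a short proof of that theorem in its full multivariate and functional form.

We first review earlier work. Laws of large numbers for temporal variations of heat equations with multiplicative noise appear in \cite{Chong20,Foondun15,Pospisil07} and, for space--time fractional equations, in \cite{Li26}. CLTs for additive noise are given in \cite{Bibinger19,Bibinger20,Cialenco20}. The CLT of \cite{Chong20} allows a random noise coefficient, provided it is about $\frac12$-H\"older continuous in time and twice differentiable in space. The threshold $H=\frac14$ is familiar from weighted variations of fractional Brownian motion \cite{NNT10}; rough path methods for variations of processes controlled by such a motion are developed in \cite{LiuTindel,LiuWang}. For \eqref{eq:CLT0} itself, the only proof we know of is the one in \cite{ChongM}.

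The difficulty is that $\si(u(t,x))$ has temporal regularity $H<\frac12$, so that freezing it causes errors much larger than $\sqrt\Del$. In \cite{ChongM}, the coefficient is frozen in $V^n_f$ and in $V_f$ separately. This leaves four error terms, which are expanded until they can be seen to cancel. The argument takes twenty lemmas and imports its martingale CLT from \cite{Chong20}.

We keep each summand of $V^n_f$ together with its centering and estimate the conditional expectation of their difference directly. It\^o's formula writes this expectation as a small boundary term plus three drift terms. One of the drift terms is small enough as it stands. To leading order, each of the other two is $\Del^H$ times an \emph{odd} function of normalized increments of $u$. The same It\^o formula shows that conditioning an odd function on the distant past gains a further factor $o(\Del^{1/4})$, which is enough since $H>\frac14$. The centered summands therefore form a mixingale. Once this is known, it suffices to freeze the coefficient in the crudest way.

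Several ingredients are borrowed. Our It\^o identity is a variant of the decomposition formulas of option pricing, such as that of Al\`os \cite{Alos12}. It\^o's formula for $s\mapsto\E[u(t,x)\mid\calf_s]$ and the reflection symmetry of the heat kernel are already used in the proof of \cite[Lemma~3.8]{ChongM}, and parity arguments, in terms of Wiener chaoses, occur throughout that paper. The passage to a martingale uses McLeish's maximal inequality \cite{McLeish75} and a blocking argument of the kind used by Peligrad and Utev \cite{Peligrad05}. No result of \cite{ChongM} or \cite{Chong20} is assumed. Apart from standard stochastic calculus, we rely only on the well-posedness of \eqref{eq:SHE} and on Jacod's martingale CLT.

Section~\ref{sect:main} states the theorem. Section~\ref{sect:proof} lists the steps of the proof and deduces the theorem from them, and Section~\ref{sect:details} proves the steps. The appendix collects some classical tools.

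We write $\iint_a^b$ for $\int_a^b\int_{\R^d}$, $\E_s$ for $\E[\,\cdot\mid\calf_s]$, and $\|\cdot\|_p$ for the $L^p(\Omega)$-norm, where $p\in[2,\infty)$ is arbitrary unless specified. The notation $A\lec B$ means $A\le CB$, where $C$ may depend on the model, on $f$, on fixed exponents and on a time horizon $T$. The letter $P$ denotes a function $C(1+|\cdot|)^C$ with such a constant $C$. A function belongs to $C^j_\pol$ if it is $C^j$ and its derivatives of orders $0,\dots,j$ are bounded by some $P$.

\section{Set-up and main result}\label{sect:main}

Fix $\al\in(0,1)$ and let $\La(\dd y,\dd y'):=c_\al|y-y'|^{-\al}\,\dd y\,\dd y'$, where $c_\al:=\pi^{d/2-\al}\Gamma(\frac\al2)/\Gamma(\frac{d-\al}2)$. With $\wh\psi(\xi):=\int\ee^{-2\pi\mathrm i\xi\cdot y}\psi(y)\,\dd y$, put
\begin{equation}\label{eq:inner}
\langle\psi_1,\psi_2\rangle:=\int\psi_1(y)\psi_2(y')\,\La(\dd y,\dd y')=\int_{\R^d}\wh\psi_1(\xi)\overline{\wh\psi_2(\xi)}\,|\xi|^{\al-d}\,\dd\xi,\qquad |\psi|_\La:=\langle|\psi|,|\psi|\rangle^{1/2}.
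\end{equation}
On a stochastic basis $(\Omega,\calf,(\calf_t)_{t\ge0},\P)$ with the usual conditions, let $W$ be an adapted centered Gaussian measure on $[0,\infty)\times\R^d$ with $\E[W(A_1)W(A_2)]=\int_0^\infty\langle\bone_{A_1}(s,\cdot),\bone_{A_2}(s,\cdot)\rangle\,\dd s$, whose part after time $t$ is independent of $\calf_t$. Let $G(t,x):=(2\pi t)^{-d/2}\ee^{-|x|^2/(2t)}\bone_{t>0}$. For globally Lipschitz $\si$ and bounded continuous $u_0$, Picard iteration (see \cite[Theorem~13]{Dalang99}) gives a unique predictable $u$ with $u(0,\cdot)=u_0$,
\begin{equation}\label{eq:mild}
u(t,x)=\int_{\R^d}G(t,x-y)u_0(y)\,\dd y+\iint_0^tG(t-s,x-y)\si(u(s,y))\,W(\dd s,\dd y),\qquad t>0,
\end{equation}
and $\sup_{t\le T,\,x\in\R^d}\|u(t,x)\|_p<\infty$ for all $T$ and $p$.

Let $x_1,\dots,x_K\in\R^d$ be distinct and $f\colon\R^{K\times L}\to\R^M$. For $i\ge L$, we collect the last $L$ normalized increments up to time $i\Del$ in the $K\times L$ matrix
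\[
(X^n_i)_{kl}:=\frac{u((i-L+l)\Del,x_k)-u((i-L+l-1)\Del,x_k)}{\tau_n},
\]
where
\[
\tau_n^2:=C_\al\Del^{2H},\qquad C_\al:=\frac{\pi^{d/2-\al}\Gamma(\frac\al2)}{2^{\al/2}(1-\frac\al2)\Gamma(\frac d2)}.
\]
For $r\in\Z$ let $\Gamma_r:=\frac12(|r+1|^{2H}-2|r|^{2H}+|r-1|^{2H})$. Given $w\in[0,\infty)^K$, let $(Z_i)_{i\in\Z}$ be a centered Gaussian sequence of $K\times L$ matrices with
\[
\cov\bigl((Z_{i+r})_{k_1l_1},(Z_i)_{k_2l_2}\bigr)=\Gamma_{l_1-l_2+r}\,w_{k_1}\bone_{k_1=k_2},
\]
and define $\mu_f(w):=\E[f(Z_0)]$ and $\rho_{m_1m_2}(r;w):=\cov(f_{m_1}(Z_r),f_{m_2}(Z_0))$. Finally, let $a(s):=(\si(u(s,x_k)))_{k=1}^K$, write $a^2$ for the coordinatewise square of a vector $a$, and set
\[
V^n_f(u,t):=\Del\sum_{i=L}^{[t/\Del]}f(X^n_i),\qquad V_f(u,t):=\int_0^t\mu_f(a(s)^2)\,\dd s.
\]

For c\`adl\`ag processes, $Y^n\limL0$ means that $\E[\sup_{t\le T}|Y^n(t)|]\to0$ for all $T$. Stable convergence $Y^n\limst Y$, with $Y$ defined on an extension of the basis, means that $\E[\beta\,\Psi(Y^n)]\to\E[\beta\,\Psi(Y)]$ for all bounded $\calf$-measurable $\beta$ and all bounded $\Psi$ that are continuous for the local uniform topology.

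\begin{Theorem}[{Central limit theorem, \cite[Theorem~2.2]{ChongM}}]\label{thm:CLT}
Assume the following.
\begin{enumerate}
\item[H1.] The function $f$ is even and belongs to $C^4_\pol$.
\item[H2.] Each coordinate $f_m(z)$ is a function of one row of $z$, say row $k(m)$.
\item[H3.] The coefficient $\si$ has four derivatives, each of at most polynomial growth.
\item[H4.] The function $u_0$ is bounded and differentiable, and $\nabla u_0$ is H\"older continuous of some order larger than $H$.
\end{enumerate}
Then, as $\Del\to0$,
\[
\frac1{\sqrt\Del}\Bigl(V^n_f(u,\cdot)-V_f(u,\cdot)\Bigr)\limst\calz.
\]
The limit is a continuous process on a product extension of the basis. Given $\calf$, it is centered Gaussian with independent increments and
\begin{equation}\label{eq:cov}
\E[\calz_{m_1}(t)\calz_{m_2}(t)\mid\calf]=\sum_{r\in\Z}\int_0^t\rho_{m_1m_2}(r;a(s)^2)\,\dd s,
\end{equation}
the series being convergent in $L^1$.
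\end{Theorem}

\begin{Remark}
Since $\rho_{m_1m_2}(-r;\cdot)=\rho_{m_2m_1}(r;\cdot)$, formula \eqref{eq:cov} agrees with the three-term formula in \cite{ChongM}. Our proof needs less than H3 and H4. It uses only that $\si\in C^3_\pol$ and that
\begin{equation}\label{eq:u0}
|u_0(y)-u_0(x_k)|\lec|y-x_k|^{2H},\qquad y\in\R^d,\quad k=1,\dots,K.
\end{equation}
The latter holds for every bounded $u_0$ that is differentiable at $x_1,\dots,x_K$.
\end{Remark}

\section{Overview of the proof of Theorem~\ref{thm:CLT}}\label{sect:proof}

Fix $T>0$, assume $\Del\le1$, and choose an exponent $\theta$ with
\begin{equation}\label{eq:theta}
\tfrac12<\theta<\min(2H,1-H).
\end{equation}
Such an exponent exists precisely because $0<\al<1$. The centered summands are
\[
\eta^n_i:=f(X^n_i)-\frac1\Del\int_{(i-1)\Del}^{i\Del}\mu_f(a(s)^2)\,\dd s\quad(i\ge L),\qquad\eta^n_i:=0\quad(i<L).
\]
The heart of the proof is the following mixingale bound.

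\begin{Proposition}\label{prop:key}
For $0\le r<i\Del\le T$,
\[
\|\E_r[\eta^n_i]\|_2\lec\Bigl(\frac{\Del}{i\Del-r}\Bigr)^\theta.
\]
\end{Proposition}

\subsection{Estimating the conditional expectation}\label{sect:key}

By H2, we can prove Proposition~\ref{prop:key} one coordinate at a time. In this subsection we therefore take $M=K=1$ and, after a translation, $x_1=0$. We fix $t\in(0,T]$ and measure the distance to $(t,0)$ by
\[
\ell(s,y):=t-s+|y|^2,\qquad s\le t,\ y\in\R^d.
\]
Let $Y$ be an $\R^N$-valued vector whose coordinates are finite linear combinations of values $u(s,y)$ with $s\le t$. Writing $\si_s(y):=\si(u(s,y))$, we have by \eqref{eq:mild}
\[
Y_s:=\E_s[Y]=\E[Y]+\iint_0^sg(r,z)\si_r(z)\,W(\dd r,\dd z),\qquad0\le s\le t,
\]
where the \emph{kernel} $g$ is the corresponding combination of heat kernels. We regard $g$ as a function on $(-\infty,t]\times\R^d$. For $u(t,0)$ itself, the martingale and the kernel are denoted by
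\[
U_s:=\E_s[u(t,0)],\qquad h(s,y):=G(t-s,y).
\]
Inside $\langle\cdot,\cdot\rangle$ and $|\cdot|_\La$, we usually omit the time argument of $g$, $h$ and $\ell$.

\begin{Definition}\label{def:local}
For $\delta>0$, the vector $Y$ is \emph{$\delta$-local} if
\[
|\E[Y]|\lec(1+t/\delta)^{-\theta}\qquad\text{and}\qquad\int_{-\infty}^t\kappa(s)^2\,\dd s\lec1,\quad\text{where }\kappa(s):=\bigl|(1+\ell(s,\cdot)/\delta)^\theta g(s,\cdot)\bigr|_\La.
\]
\end{Definition}

This property persists if $\delta$ is increased or multiplied by a fixed constant. Our examples are built from the symmetrized increments
\[
D(s,y):=\tfrac12\bigl(u(s,y)+u(s,-y)\bigr)-u(t,0).
\]

\begin{Lemma}\label{lem:local}
Let $0\le s\le t$ and $y\in\R^d$.
\begin{enumerate}
\item[(i)] We have $\|u(s,y)-u(t,0)\|_p\lec\ell(s,y)^{\theta/2}$.
\item[(ii)] If $\delta\ge\ell(s,y)$, then $\delta^{-H}D(s,y)$ is $\delta$-local.
\item[(iii)] If $t=i\Del$ with $i\ge L$, then $X^n_i$ is $\Del$-local.
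\end{enumerate}
\end{Lemma}

To compute the conditional expectation of a function of $Y$, we replace the part of $Y$ that lies after time $s$ by a Gaussian vector with coefficient $\si(U_s)$, and then let $s$ vary. Below, $\partial_j$ is the derivative in $z_j$.

\begin{Lemma}\label{lem:ito}
Let $Y$ be $\delta$-local, $\Phi\in C^2_\pol(\R^N\times\R)$ and $0\le r\le v\le t$. For $0\le s\le v$, put
\[
\chi(s):=\iint_s^vg\,\dd W,\qquad\Phi_s(z,c):=\E\bigl[\Phi(z+\si(c)\chi(s),c)\bigr].
\]
Then $\Phi_s\in C^2_\pol$ uniformly in $s$, and
\begin{equation}\label{eq:ito}
\E_r[\Phi(Y_v,U_v)]=\Phi_r(Y_r,U_r)+\int_r^v\E_r[A_s+B_s+C_s]\,\dd s,
\end{equation}
where
\begin{align*}
A_s&:=\frac12\sum_{j,j'}\partial_j\partial_{j'}\Phi_s(Y_s,U_s)\Bigl(\langle g_j\si_s,g_{j'}\si_s\rangle-\si^2(U_s)\langle g_j,g_{j'}\rangle\Bigr),\\
B_s&:=\sum_j\partial_j\partial_c\Phi_s(Y_s,U_s)\,\langle g_j\si_s,h\si_s\rangle,\qquad
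C_s:=\frac12\,\partial_c^2\Phi_s(Y_s,U_s)\,\langle h\si_s,h\si_s\rangle.
\end{align*}
\end{Lemma}

In the first use of \eqref{eq:ito}, we just take norms of all terms.

\begin{Lemma}\label{lem:odd}
In Lemma~\ref{lem:ito}, suppose that $\delta\le1$, $r<t$ and $\Phi(-z,c)=-\Phi(z,c)$. Then
\[
\|\E_r[\Phi(Y_v,U_v)]\|_2\lec\delta^{\theta/2}+\Bigl(\frac\delta{t-r}\Bigr)^\theta.
\]
The constant depends on $Y$ and $\Phi$ only through the constants in Definition~\ref{def:local} and in the $C^2_\pol$-bound.
\end{Lemma}

Proposition~\ref{prop:key} comes from a second use of \eqref{eq:ito}, with $\Phi(z,c)=f(z)-\mu_f(\si^2(c))$. This time, $A_s$ and $B_s$ are estimated by Lemma~\ref{lem:odd}.

\subsection{Martingale approximation and the martingale CLT}\label{sect:mart}

We return to general $K$ and $M$. Let $b=b_n$ be integers with
\begin{equation}\label{eq:b}
b\to\infty,\qquad b\,\Del^{1/4}\to0.
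\end{equation}
The $j$th block is $I_j:=\{(j-1)b+1,\dots,jb\}$, and it ends at time $s_j:=jb\Del$. The kernel of $X^n_i$ is
\[
g^n_i(s,y)_{kl}:=\tau_n^{-1}\bigl[G((i-L+l)\Del-s,x_k-y)-G((i-L+l-1)\Del-s,x_k-y)\bigr],
\]
which makes sense for all $i\in\Z$. For $a\in\R^K$ and $z\in\R^{K\times L}$, let $az:=(a_kz_{kl})_{k,l}$ and $\bar f(a,z):=f(az)-\mu_f(a^2)$. In each block, we discard the earlier noise and freeze the coefficient:
\[
\wh\chi^n_i:=\iint_{s_{j-1}}^{s_j}g^n_i\,\dd W\quad(i\in I_j),\qquad\wh S_j:=\frac1{\sqrt b}\sum_{i\in I_j}\bar f(a(s_{j-1}),\wh\chi^n_i).
\]
This leads to the martingale sum
\[
\calz^n(t):=\sum_{j\ge1:\,s_j\le t}\zeta_j,\qquad\zeta_j:=\sqrt{b\Del}\,\bigl(\wh S_j-\E_{s_{j-1}}[\wh S_j]\bigr).
\]

\begin{Lemma}\label{lem:approx}
Under \eqref{eq:b}, we have $\Del^{-1/2}(V^n_f(u,\cdot)-V_f(u,\cdot))-\calz^n\limL0$.
\end{Lemma}

\begin{Lemma}\label{lem:core}
The series \eqref{eq:cov} converges in $L^1$. If \eqref{eq:b} holds and $b$ grows slowly enough, then $\calz^n\limst\calz$.
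\end{Lemma}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Choose $b$ as in Lemma~\ref{lem:core}. By Lemma~\ref{lem:approx}, the process in the theorem differs from $\calz^n$ by a term that tends to zero locally uniformly in probability. It therefore has the same stable limit.
\end{proof}

\section{Details of the proof of Theorem~\ref{thm:CLT}}\label{sect:details}

H\"older's inequality and the moment bounds on $u$ are used without comment. Up to the end of the proof of Proposition~\ref{prop:key}, we are in the setting of Section~\ref{sect:key}. We begin with some elementary bounds. For deterministic $g$ and predictable $\psi$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:BDG}
\Bigl\|\iint_r^vg\psi\,\dd W\Bigr\|_p^2\lec\int_r^v\bigl|g(s,\cdot)\,\|\psi(s,\cdot)\|_p\bigr|_\La^2\,\dd s.
\end{equation}
Since $\ell(s,y)\ge t-s$, it follows that a $\delta$-local vector satisfies
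\begin{equation}\label{eq:tail}
\|Y_s\|_p+\Bigl(\int_{-\infty}^s|g(r,\cdot)|_\La^2\,\dd r\Bigr)^{1/2}\lec\Bigl(\frac\delta{\delta+t-s}\Bigr)^\theta,\qquad0\le s\le t.
\end{equation}
By scaling, and because $\al<d$, we have for each $\beta\ge0$
\begin{equation}\label{eq:G}
\bigl|(1+|\cdot|^2/q)^\beta G(q,\cdot)\bigr|_\La^2\lec q^{-\al/2}=q^{2H-1},\qquad q>0.
\end{equation}
By Definition~\ref{def:local} and \eqref{eq:G}, at time $s<t$ and for $0\le\beta\le\theta$,
\begin{equation}\label{eq:weights}
|\ell^\beta g|_\La\le\delta^\theta(\delta+t-s)^{\beta-\theta}\kappa(s),\qquad|\ell^\beta h|_\La\lec(t-s)^{\beta+H-1/2}.
\end{equation}
As $\theta>H$, the Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:gh}
\int_0^t|g|_\La|h|_\La\,\dd s\lec\delta^\theta\Bigl(\int_0^\infty(\delta+q)^{-2\theta}q^{2H-1}\,\dd q\Bigr)^{1/2}\lec\delta^H.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
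Let $\delta>0$ with $\delta\ge\ell(s,y)$. The kernels of $u(s,y)-u(t,0)$ and of $D(s,y)$ are
\[
g^y(r,z):=G(s-r,z-y)-G(t-r,z)\qquad\text{and}\qquad\bar g:=\tfrac12(g^y+g^{-y}).
\]
We first show that
\begin{equation}\label{eq:kernels}
\int_{-\infty}^t\Bigl(|g^y|_\La^2+\bigl|(1+\ell/\delta)^\theta\bar g\bigr|_\La^2\Bigr)\,\dd r\lec\delta^{2H}.
\end{equation}
Put $q:=t-r$. If $q\le2\delta$, we treat each heat kernel separately. It has the form $G(q',z-y')$ with $q'\in\{s-r,t-r\}$ and $|y'|^2\le\delta$. Where it is nonzero, we have $0<q'\le2\delta$, so that $1+\ell(r,z)/\delta\lec1+|z-y'|^2/q'$. By \eqref{eq:G}, this range contributes at most a constant times $\int_0^{2\delta}(q')^{2H-1}\,\dd q'\lec\delta^{2H}$.

If $q>2\delta$, then for $q'\in[q/2,q]$ and $|z'-z|^2\le q$ we have the Gaussian bounds
\[
q^{1/2}|\nabla G(q',z')|+q|\nabla^2G(q',z')|+q|\partial_tG(q',z')|\lec G(2q',z')\lec G(4q,z).
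\]
Apply Taylor's formula, and note that the term linear in $y$ cancels in $\bar g$:
\begin{equation}\label{eq:far}
|g^y(r,z)|\lec(\delta/q)^{1/2}G(4q,z),\qquad|\bar g(r,z)|\lec(\delta/q)\,G(4q,z).
\end{equation}
Moreover, $1+\ell(r,z)/\delta\lec(q/\delta)(1+|z|^2/q)$. By \eqref{eq:G}, this range contributes at most a constant times
\[
\int_{2\delta}^\infty\bigl[(\delta/q)+(\delta/q)^{2-2\theta}\bigr]q^{2H-1}\,\dd q\lec\delta^{2H},
\]
because $H<\frac12$ and $\theta<1-H$. This proves \eqref{eq:kernels}.

Next we bound the means. If $t\le2\delta$, then by \eqref{eq:u0} the numbers $\E[u(s,\pm y)]$ and $\E[u(t,0)]$ all lie within $O(\delta^H)$ of $u_0(0)$. If $t>2\delta$, the means of $u(s,y)-u(t,0)$ and $D(s,y)$ are the integrals of $u_0-u_0(0)$ against $g^y(0,\cdot)$ and $\bar g(0,\cdot)$. By \eqref{eq:u0} and \eqref{eq:far}, they are $O((\delta/t)^{1/2}t^H)$ and $O((\delta/t)t^H)$, respectively. In both cases,
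\[
|\E[u(s,y)-u(t,0)]|\lec\delta^H,\qquad|\E[D(s,y)]|\lec\delta^H(1+t/\delta)^{-\theta}.
\]
Together with \eqref{eq:kernels}, this proves (ii). Taking $\delta=\ell(s,y)$ and using \eqref{eq:BDG}, we get $\|u(s,y)-u(t,0)\|_p\lec\ell(s,y)^H\wedge1$, and (i) follows since $\theta<2H$. Finally, each entry of $X^n_i$ has the form $(D(s,0)-D(s',0))/\tau_n$ with $s,s'\in[t-L\Del,t]$, so (iii) follows from (ii).
\end{proof}

Since $u(s,y)-U_s=\E_s[u(s,y)-u(t,0)]$, Lemma~\ref{lem:local}(i) implies
\begin{equation}\label{eq:uU}
\|u(s,y)-U_s\|_p\lec\ell(s,y)^{\theta/2}.
\end{equation}
As $\si$ is Lipschitz, we deduce that for deterministic $\psi_1$ and $\psi_2$,
\begin{equation}\label{eq:freeze}
\bigl\|\langle\psi_1\si_s,\psi_2\si_s\rangle-\si^2(U_s)\langle\psi_1,\psi_2\rangle\bigr\|_p\lec|\ell^{\theta/2}\psi_1|_\La|\psi_2|_\La+|\psi_1|_\La|\ell^{\theta/2}\psi_2|_\La.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
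The vector $\chi(s)$ is centered Gaussian, and its covariances $\int_s^v\langle g_j,g_{j'}\rangle\,\dd s'$ are bounded. Differentiating under the expectation shows that $\Phi_s\in C^2_\pol$ uniformly in $s$, with $\Phi_s$ and its derivatives jointly continuous in $(s,z,c)$. The functions $s\mapsto\langle g_j,g_{j'}\rangle$ are integrable, and continuous outside a finite set. Outside this set, $\Phi_s$ satisfies the backward heat equation
\[
\partial_s\Phi_s(z,c)=-\frac12\si^2(c)\sum_{j,j'}\langle g_j,g_{j'}\rangle\,\partial_j\partial_{j'}\Phi_s(z,c).
\]
The continuous martingales $(Y_s)$ and $(U_s)$ have covariation densities $\langle g_j\si_s,g_{j'}\si_s\rangle$, $\langle g_j\si_s,h\si_s\rangle$ and $\langle h\si_s,h\si_s\rangle$. Apply It\^o's formula between the exceptional times and extend it across them by continuity. It shows that $\Phi_s(Y_s,U_s)$ has drift $A_s+B_s+C_s$. The stochastic integrals are square-integrable martingales, since $Y_s$, $U_s$ and $\si_s(y)$ are bounded in every $L^p$. As $\Phi_v=\Phi$, we obtain \eqref{eq:ito}.
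\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $r':=r\vee(v\wedge(t-\sqrt\delta))\in[r,v]$. By the tower property, it suffices to bound $\E_{r'}[\Phi(Y_v,U_v)]$, for which we use \eqref{eq:ito} on $[r',v]$. Since $\Phi$ is odd in $z$ and $\chi(r')$ is symmetric, $\Phi_{r'}(0,c)=0$. The mean value theorem, \eqref{eq:tail} and $t-r'\ge(t-r)\wedge\sqrt\delta$ give
\[
\|\Phi_{r'}(Y_{r'},U_{r'})\|_2\lec\|Y_{r'}\|_4\lec\delta^{\theta/2}+\Bigl(\frac\delta{t-r}\Bigr)^\theta.
\]
By \eqref{eq:freeze} and \eqref{eq:weights},
\[
\|A_s\|_2\lec\delta^{\theta/2}\kappa(s)^2,\qquad\|B_s\|_2\lec|g|_\La|h|_\La,\qquad\|C_s\|_2\lec(t-s)^{2H-1}.
\]
Over $[r',v]$, the first bound integrates to $O(\delta^{\theta/2})$, and the second to $O(\delta^H)$ by \eqref{eq:gh}. The third also integrates to $O(\delta^H)$, because either $r'=v$ or $r'\ge t-\sqrt\delta$. It remains to note that $\delta^H\le\delta^{\theta/2}$.
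\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $i\ge L$, $t:=i\Del$, $Y:=X^n_i$ and $g:=g^n_i$, and let $\kappa$ be as in Definition~\ref{def:local} with $\delta=\Del$. Put $\eps:=(\Del/(t-r))^\theta$. Since $t-r\le T$ and $\theta<2H$,
\begin{equation}\label{eq:eps}
\Del^\theta+\Del^H(\Del^{\theta/2}+\eps)\lec\eps.
\end{equation}
By Lemma~\ref{lem:gauss}(i), the Gaussian vector $\chi:=\iint_{-\infty}^tg\,\dd W$ has covariances $\Gamma_{l-l'}$. Hence
\[
\varphi(c):=\mu_f(\si^2(c))=\E[f(\si(c)\chi)],
\]
and in particular $\varphi\in C^3_\pol$.

\smallskip\noindent\emph{Step 1: The time average.} For $s\in[t-\Del,t]$, Taylor's formula and Lemma~\ref{lem:local}(i) give
\[
\|\varphi(u(s,0))-\varphi(U_t)-\varphi'(U_t)D(s,0)\|_2\lec\Del^\theta.
\]
Apply Lemma~\ref{lem:odd} to the variable $\Del^{-H}D(s,0)$ and the function $z\varphi'(c)$, with $v=t$. It shows that $\|\E_r[\varphi'(U_t)D(s,0)]\|_2\lec\Del^H(\Del^{\theta/2}+\eps)$. By \eqref{eq:eps}, it remains to prove
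\[
\|\E_r[f(Y)-\varphi(U_t)]\|_2\lec\eps.
\]
We use \eqref{eq:ito} with $v=t$ and $\Phi(z,c):=f(z)-\varphi(c)$, and bound its terms in turn. For this choice,
\begin{equation}\label{eq:Phi}
\Phi_s(z,c)=\E\bigl[f(z+\si(c)\chi(s))-f(\si(c)\chi)\bigr].
\end{equation}
This function is even in $z$. As $f\in C^4_\pol$ and $\si\in C^3_\pol$, its derivatives $\partial_j\partial_{j'}\Phi_s$ and $\partial_j\partial_c\Phi_s$ belong to $C^2_\pol$, uniformly in $s$, $i$ and $n$.

\smallskip\noindent\emph{Step 2: The boundary term and $C_s$.} The function $(z,z',c)\mapsto f(z+\si(c)z')$ and its second derivative in $c$ have $(z,z')$-gradients of polynomial growth. Comparing their values at $(z,\chi(s),c)$ and at $(0,\chi,c)$, we get from \eqref{eq:Phi}
\[
|\Phi_s(z,c)|+|\partial_c^2\Phi_s(z,c)|\le\bigl(|z|+\|\chi-\chi(s)\|_2\bigr)P(z,c).
\]
By \eqref{eq:tail}, both $\|Y_s\|_p$ and $\|\chi-\chi(s)\|_2$ are $O((\Del/(t-s))^\theta)$. Therefore $\|\Phi_r(Y_r,U_r)\|_2\lec\eps$ and, since $\theta<2H$,
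\[
\int_r^t\|C_s\|_2\,\dd s\lec\Del^\theta\int_0^t(t-s)^{2H-1-\theta}\,\dd s\lec\eps.
\]

\smallskip\noindent\emph{Step 3: The term $B_s$.} Let $B'_s:=\sum_j\si^2(U_s)\,\partial_j\partial_c\Phi_s(Y_s,U_s)\langle g_j,h\rangle$. By \eqref{eq:freeze}, \eqref{eq:weights} and the Cauchy--Schwarz inequality,
\[
\int_r^t\|B_s-B'_s\|_2\,\dd s\lec\Del^\theta\int_0^t\kappa(s)(t-s)^{(2H-1-\theta)/2}\,\dd s\lec\eps.
\]
The function $\si^2(c)\partial_j\partial_c\Phi_s(z,c)$ is odd in $z$, and $\langle g_j,h\rangle$ is deterministic. So Lemma~\ref{lem:odd} with $v=s$, together with \eqref{eq:gh} and \eqref{eq:eps}, gives
\[
\int_r^t\|\E_r[B'_s]\|_2\,\dd s\lec(\Del^{\theta/2}+\eps)\Del^H\lec\eps.
\]

\smallskip\noindent\emph{Step 4: The term $A_s$.} By Taylor's formula and \eqref{eq:uU},
\[
\bigl\|\si_s(y)\si_s(y')-\si^2(U_s)-(\si\si')(U_s)\bigl(u(s,y)+u(s,y')-2U_s\bigr)\bigr\|_p\lec\ell(s,y)^\theta+\ell(s,y')^\theta.
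\]
Put $\Psi^{jj'}_s(z,c):=(\si\si')(c)\,\partial_j\partial_{j'}\Phi_s(z,c)$. Using the symmetry between $(j,y)$ and $(j',y')$, we obtain $\|A_s-A'_s\|_2\lec|\ell^\theta g|_\La|g|_\La\le\Del^\theta\kappa(s)^2$, where
\[
A'_s:=\sum_{j,j'}\int\Psi^{jj'}_s(Y_s,U_s)\,\bigl(u(s,y)-U_s\bigr)\,g_j(s,y)g_{j'}(s,y')\,\La(\dd y,\dd y').
\]
Thus $A_s-A'_s$ contributes $O(\eps)$. The measure $g_j(s,y)g_{j'}(s,y')\La(\dd y,\dd y')$ is invariant under $(y,y')\mapsto(-y,-y')$. We may therefore replace $u(s,y)-U_s$ in $A'_s$ by its even part in $y$, which is $\E_s[D(s,y)]$.

Fix $s\in[r,t]$ and $y$, and let $\delta:=\Del+\ell(s,y)$. We claim that
\begin{equation}\label{eq:claim}
\bigl\|\E_r\bigl[\Psi^{jj'}_s(Y_s,U_s)\,\E_s[D(s,y)]\bigr]\bigr\|_2\lec\Bigl(\frac\delta{t-r}\Bigr)^\theta=\eps\,(1+\ell(s,y)/\Del)^\theta.
\end{equation}
If $\delta>1$, this holds because the left-hand side is bounded. If $\delta\le1$, note that the pair $(Y,\delta^{-H}D(s,y))$ is $\delta$-local and that $\Psi^{jj'}_s(z,c)z'$ is odd in $(z,z')$. Lemma~\ref{lem:odd} with $v=s$ then bounds the left-hand side by a constant times $\delta^H(\delta^{\theta/2}+(\delta/(t-r))^\theta)$, and \eqref{eq:claim} follows as in \eqref{eq:eps}. Integrating \eqref{eq:claim}, we conclude that
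\[
\int_r^t\|\E_r[A'_s]\|_2\,\dd s\lec\eps\int_0^t\kappa(s)\,|g|_\La\,\dd s\le\eps\int_0^t\kappa(s)^2\,\dd s\lec\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Again we may take $M=K=1$ and $x_1=0$. Let $S_j:=b^{-1/2}\sum_{i\in I_j}\eta^n_i$. The difference
\[
\Del^{-1/2}\bigl(V^n_f(u,t)-V_f(u,t)\bigr)-\sqrt{b\Del}\sum_{s_j\le t}S_j
\]
consists of an incomplete block and of an integral of $\Del^{-1/2}\mu_f(a(s)^2)$ over a set of measure at most $L\Del$. For all $t\le T$, it is bounded by
\[
b\sqrt\Del\max_{i\le T/\Del}|\eta^n_i|+\Del^{-1/2}(L\Del)^{3/4}\Bigl(\int_0^T|\mu_f(a(s)^2)|^4\,\dd s\Bigr)^{1/4}.
\]
Since $\|\eta^n_i\|_4\lec1$ by \eqref{eq:tail}, this has expectation $O(b\Del^{1/4})$, which tends to zero. Next, write
\begin{equation}\label{eq:split}
\sqrt{b\Del}\,S_j-\zeta_j=\sqrt{b\Del}\,\E_{s_{j-1}}[S_j]+\sqrt{b\Del}\,\Bigl(S_j-\wh S_j-\E_{s_{j-1}}[S_j-\wh S_j]\Bigr).
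\end{equation}

For $1\le m\le j$, Proposition~\ref{prop:key} and the inequality $(m-1)b+q\ge mq$ for $q\le b$ give
\[
\|\E_{s_{j-m}}[S_j]\|_2\lec b^{-1/2}\sum_{q=1}^b((m-1)b+q)^{-\theta}\lec b^{1/2-\theta}m^{-\theta}.
\]
There are at most $T/(b\Del)$ blocks. By Lemma~\ref{lem:max}, the maximal partial sum of the first terms in \eqref{eq:split} is $O(b^{1/2-\theta})$ in $L^2$, and so tends to zero.

The second terms are martingale differences. By Doob's inequality, it suffices to show that $\|S_j-\wh S_j\|_2\to0$ uniformly in $j$. For $i=(j-1)b+q\in I_j$ with $i\ge L$,
\[
X^n_i-a(s_{j-1})\wh\chi^n_i=\E_{s_{j-1}}[X^n_i]+\iint_{s_{j-1}}^{i\Del}g^n_i(s,y)\bigl(\si_s(y)-\si_{s_{j-1}}(0)\bigr)\,W(\dd s,\dd y).
\]
The conditional expectation is $O(q^{-\theta})$ in $L^p$ by \eqref{eq:tail}. By Lemma~\ref{lem:local}(i) with $t=i\Del$,
\[
\|\si_s(y)-\si_{s_{j-1}}(0)\|_p\lec\ell(s,y)^{\theta/2}+(b\Del)^{\theta/2}\lec(b\Del)^{\theta/2}(1+\ell(s,y)/\Del)^\theta,
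\]
so the integral is $O((b\Del)^{\theta/2})$ in $L^p$ by \eqref{eq:BDG} and Lemma~\ref{lem:local}(iii). Lemma~\ref{lem:local}(i) also gives $\|\varphi(u(s,0))-\varphi(u(s_{j-1},0))\|_2\lec(b\Del)^{\theta/2}$ for $s\in[s_{j-1},s_j]$. Hence
\[
\|\eta^n_i-\bar f(a(s_{j-1}),\wh\chi^n_i)\|_2\lec q^{-\theta}+(b\Del)^{\theta/2},
\]
and this is trivially true for $i<L$ as well. Summing over $q$ gives
\[
\|S_j-\wh S_j\|_2\lec b^{1/2-\theta}+b^{1/2}(b\Del)^{\theta/2}\le b^{1/2-\theta}+b\Del^{1/4}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Since $|\Gamma_r|\lec(1+|r|)^{2H-2}$, Lemma~\ref{lem:gauss}(ii) gives
\begin{equation}\label{eq:rho}
|\rho_{m_1m_2}(r;a^2)|\le(1+|r|)^{2H-2}P(a),\qquad a\in\R^K.
\end{equation}
This is summable in $r$. So \eqref{eq:cov} converges in $L^1$, and the matrix $\Sigma(a):=\sum_{r\in\Z}\rho(r;a^2)$ is continuous in $a$ and of polynomial growth.

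We may assume that $\calf$ and $(\calf_t)$ are generated by $W$ and the null sets. Indeed, $u$ is adapted to that filtration, and $\zeta_j$ is unchanged because $\E_{s_{j-1}}[\wh S_j]$ is a deterministic function of $a(s_{j-1})$. Moreover, the test variable in the definition of stable convergence can be replaced by its conditional expectation given $W$. We now check the conditions of Theorem~\ref{thm:jacod}.

\smallskip\noindent\emph{Condition (a).} With the stationary Gaussian sequence $(\chi^n_i)$ of Lemma~\ref{lem:gauss}, let
\[
R(a):=b^{-1/2}\sum_{i=1}^b\bar f(a,\chi^n_i),\qquad\wh R(a):=b^{-1/2}\sum_{i=1}^b\bar f(a,\wh\chi^n_i).
\]
Given $\calf_{s_{j-1}}$, the vector $\wh S_j$ has the law of $\wh R(a)$ at $a=a(s_{j-1})$. By \eqref{eq:tail}, $\|\chi^n_i-\wh\chi^n_i\|_p\lec i^{-\theta}$ for $1\le i\le b$ (trivially so if $i<L$). Hence $\|R(a)-\wh R(a)\|_2\le b^{1/2-\theta}P(a)$. Furthermore,
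\[
\cov(R_{m_1}(a),R_{m_2}(a))=\sum_{|r|<b}\Bigl(1-\frac{|r|}b\Bigr)\cov\bigl(f_{m_1}(a\chi^n_r),f_{m_2}(a\chi^n_0)\bigr).
\]
If $k(m_1)=k(m_2)$, the covariances on the right equal $\rho_{m_1m_2}(r;a^2)$ by Lemma~\ref{lem:gauss}(i), and \eqref{eq:rho} applies. If $k(m_1)\ne k(m_2)$, then $\Sigma_{m_1m_2}=0$, and by Lemma~\ref{lem:gauss} they are bounded by $e_n(r)P(a)$, where $e_n(r)\to0$ for each fixed $r$. We let $b$ grow so slowly that $\sum_{|r|<b}e_n(r)\to0$. Then the covariance matrices of $R(a)$, and hence of $\wh R(a)$, differ from $\Sigma(a)$ by at most $o(1)P(a)$, with $o(1)$ independent of $a$. Thus, in $L^1$,
\[
\sum_{s_j\le t}\E_{s_{j-1}}[\zeta_j\zeta_j^\top]=b\Del\sum_{s_j\le t}\Sigma(a(s_{j-1}))+o(1)\to\int_0^t\Sigma(a(s))\,\dd s.
\]
The Riemann sums converge because $s\mapsto\Sigma(a(s))$ is $L^1$-continuous by Lemma~\ref{lem:local}(i).

\smallskip\noindent\emph{Condition (b).} The triangle inequality gives $\|\zeta_j\|_4\lec b\sqrt\Del$. Hence $\sum_{s_j\le t}\E[|\zeta_j|^4]\lec b^3\Del\to0$.

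\smallskip\noindent\emph{Condition (c).} By the Cauchy--Schwarz inequality and the $L^1$-convergence in (a), the sum in (c) has $L^1$-norm $O(\|N_t-N_0\|_2)$, uniformly in $n$. By martingale representation, $N-N_0$ is a stochastic integral with respect to $W$. Since elementary integrands are dense, it suffices to consider
\[
N_s=\beta\,W((r\wedge s,v\wedge s]\times A),
\]
where $r<v$, $A$ is a bounded Borel set, and $\beta$ is bounded and $\calf_r$-measurable. At most two of the intervals $(s_{j-1},s_j)$ contain $r$ or $v$, and they contribute $O(b\sqrt\Del)$ in $L^1$. For every other $j$, given $\calf_{s_{j-1}}$, the increment $N_{s_j}-N_{s_{j-1}}$ is a linear function of the noise after $s_{j-1}$, whereas $\zeta_j$ is an even function of that noise by H1. Their product has conditional expectation zero.
\end{proof}

\appendix
\section{Auxiliary results}

For Gaussian computations, we extend $W$ to negative times on an enlarged probability space. The extension serves only to evaluate deterministic expectations.

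\begin{Lemma}\label{lem:gauss}
\leavevmode
\begin{enumerate}
\item[(i)] The Gaussian sequence $\chi^n_i:=\iint_{-\infty}^\infty g^n_i\,\dd W$, $i\in\Z$, is stationary. The covariance of $(\chi^n_r)_{k_1l_1}$ and $(\chi^n_0)_{k_2l_2}$ equals $\Gamma_{l_1-l_2+r}$ if $k_1=k_2$, and tends to $0$ as $n\to\infty$ otherwise.
\item[(ii)] If $(Z,Z')$ is a centered Gaussian vector and $\psi_1,\psi_2\in C^2_\pol$, then
\[
|\cov(\psi_1(Z),\psi_2(Z'))|\le\sum_{j,j'}|\cov(Z_j,Z'_{j'})|\,\|\partial_j\psi_1(Z)\|_2\,\|\partial_{j'}\psi_2(Z')\|_2.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The kernels $g^n_i$ are time shifts of each other and are square-integrable by Lemma~\ref{lem:local}(iii). With $\lambda:=2\pi^2|\xi|^2$, the Fourier transform of $G(t,\cdot)$ is $\ee^{-\lambda t}\bone_{t>0}$, and
\[
\int_{-\infty}^{t\wedge t'}\ee^{-\lambda(t-s)}\ee^{-\lambda(t'-s)}\,\dd s=\frac{\ee^{-\lambda|t-t'|}}{2\lambda}.
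\]
Use \eqref{eq:inner}, integrate in time first, and substitute $\xi/\sqrt\Del$ for $\xi$. The covariance becomes $\frac12(\psi(m+1)-2\psi(m)+\psi(m-1))$, where $m:=l_1-l_2+r$ and
\[
\psi(m):=\frac1{C_\al}\int_{\R^d}\frac{1-\ee^{-\lambda|m|}}\lambda\cos\Bigl(\frac{2\pi\xi\cdot(x_{k_1}-x_{k_2})}{\sqrt\Del}\Bigr)|\xi|^{\al-d}\,\dd\xi.
\]
Polar coordinates give $\int\ee^{-\lambda q}|\xi|^{\al-d}\,\dd\xi=2HC_\al q^{2H-1}$. Integrating over $q\in(0,|m|)$, we find $\psi(m)=|m|^{2H}$ if $k_1=k_2$. If $k_1\ne k_2$, then $\psi(m)\to0$ by the Riemann--Lebesgue lemma.

(ii) Let $Z''$ be a copy of $Z'$ independent of $(Z,Z')$, and put $Z^q:=qZ'+\sqrt{1-q^2}\,Z''$, which has the law of $Z'$. Gaussian integration by parts gives
\[
\frac{\dd}{\dd q}\E[\psi_1(Z)\psi_2(Z^q)]=\sum_{j,j'}\cov(Z_j,Z'_{j'})\,\E[\partial_j\psi_1(Z)\,\partial_{j'}\psi_2(Z^q)].
\]
Integrate over $q\in(0,1)$ and apply the Cauchy--Schwarz inequality.
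\end{proof}

The next lemma is a form of McLeish's inequality \cite{McLeish75}.

\begin{Lemma}\label{lem:max}
Let $\theta>\frac12$, let $(\calg_j)_{j\ge0}$ be a filtration, and let $Q_j$ be $\calg_{j-1}$-measurable with $\|\E[Q_j\mid\calg_{j-m}]\|_2\le m^{-\theta}$ for $1\le m\le j\le J$. Then $\bigl\|\max_{J'\le J}|\sum_{j=1}^{J'}Q_j|\bigr\|_2\lec\sqrt J$.
\end{Lemma}

\begin{proof}
Write $Q_j=\E[Q_j\mid\calg_0]+\sum_{m\ge1}Q_{j,m}$, where $Q_{j,m}:=\E[Q_j\mid\calg_{j-m}]-\E[Q_j\mid\calg_{j-m-1}]$ for $m<j$ and $Q_{j,m}:=0$ otherwise. The terms $\E[Q_j\mid\calg_0]$ contribute at most $\sum_{j\le J}j^{-\theta}\lec\sqrt J$. For fixed $m$, the $Q_{j,m}$ are martingale differences in $j$. For fixed $j$, they are orthogonal, so $\sum_{m\ge2^q}\|Q_{j,m}\|_2^2\le2^{-2q\theta}$. By Doob's inequality, and the Cauchy--Schwarz inequality on each range $2^q\le m<2^{q+1}$, they contribute at most
\[
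2\sum_{m\ge1}\Bigl(\sum_{j\le J}\|Q_{j,m}\|_2^2\Bigr)^{1/2}\le2\sum_{q\ge0}2^{q/2}\bigl(J\,2^{-2q\theta}\bigr)^{1/2}\lec\sqrt J.\qedhere
\]
\end{proof}

Finally, we state the special case of Jacod's theorem \cite{Jacod97} that we use; see also \cite[Theorem~2.2.15]{Jacod12}. It is usually formulated for the Skorokhod topology, which makes no difference here because the limit is continuous.

\begin{Theorem}\label{thm:jacod}
Let $s_j=j\delta_n$ with $\delta_n\to0$, and let $\zeta_j=\zeta^n_j\in L^4$ be $\calf_{s_j}$-measurable vectors in $\R^M$ with $\E_{s_{j-1}}[\zeta_j]=0$. Let $(c_s)$ be a predictable, locally integrable process of nonnegative definite matrices. Suppose that for every $t>0$, in probability,
\begin{enumerate}
\item[(a)] $\sum_{s_j\le t}\E_{s_{j-1}}[\zeta_j\zeta_j^\top]\to\int_0^tc_s\,\dd s$;
\item[(b)] $\sum_{s_j\le t}\E_{s_{j-1}}[|\zeta_j|^4]\to0$;
\item[(c)] $\sum_{s_j\le t}\E_{s_{j-1}}[\zeta_j(N_{s_j}-N_{s_{j-1}})]\to0$ for every square-integrable martingale $N$.
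\end{enumerate}
Then $\sum_{s_j\le\,\cdot}\zeta_j\limst\int_0^\cdot c_s^{1/2}\,\dd W'_s$, where $W'$ is an $M$-dimensional Brownian motion, independent of $\calf$, on a product extension of the basis.
\end{Theorem}

\begin{thebibliography}{99}

\bibitem{Alos12}
E.~Al\`os.
A decomposition formula for option prices in the Heston model and applications to option pricing approximation.
\emph{Finance Stoch.}, 16(3):403--422, 2012.

\bibitem{Bibinger19}
M.~Bibinger and M.~Trabs.
On central limit theorems for power variations of the solution to the stochastic heat equation.
arXiv:1901.01026, 2019.

\bibitem{Bibinger20}
M.~Bibinger and M.~Trabs.
Volatility estimation for stochastic PDEs using high-frequency observations.
\emph{Stochastic Process. Appl.}, 130(5):3005--3052, 2020.

\bibitem{ChongM}
C.~Chong.
High-frequency analysis of parabolic stochastic PDEs with multiplicative noise.
arXiv:1908.04145, 2019.

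\bibitem{Chong20}
C.~Chong.
High-frequency analysis of parabolic stochastic PDEs.
\emph{Ann. Statist.}, 48(2):1143--1167, 2020.

\bibitem{Cialenco20}
I.~Cialenco and Y.~Huang.
A note on parameter estimation for discretely sampled SPDEs.
\emph{Stoch. Dyn.}, 20(3):2050016, 2020.

\bibitem{Dalang99}
R.C. Dalang.
Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s.
\emph{Electron. J. Probab.}, 4(6):1--29, 1999.

\bibitem{Foondun15}
M.~Foondun, D.~Khoshnevisan, and P.~Mahboubi.
Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 3(2):133--158, 2015.

\bibitem{Jacod97}
J.~Jacod.
On continuous conditional Gaussian martingales and stable convergence in law.
In \emph{S\'eminaire de Probabilit\'es XXXI}, pages 232--246. Springer, Berlin, 1997.

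\bibitem{Jacod12}
J.~Jacod and P.~Protter.
\emph{Discretization of Processes}.
Springer, Berlin, 2012.

\bibitem{Li26}
Y.~Li, Y.~Hu, and L.~Yan.
Exact temporal variations and parameter estimation for space--time fractional stochastic heat equations driven by multiplicative noise.
arXiv:2610.04564, 2026.

\bibitem{LiuTindel}
Y.~Liu and S.~Tindel.
Discrete rough paths and limit theorems.
arXiv:1707.01783, 2017.

\bibitem{LiuWang}
Y.~Liu and X.~Wang.
Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions.
arXiv:2309.03629, 2023.

\bibitem{McLeish75}
D.L. McLeish.
A maximal inequality and dependent strong laws.
\emph{Ann. Probab.}, 3(5):829--839, 1975.

\bibitem{NNT10}
I.~Nourdin, D.~Nualart, and C.A. Tudor.
Central and non-central limit theorems for weighted power variations of fractional Brownian motion.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46(4):1055--1079, 2010.

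\bibitem{Peligrad05}
M.~Peligrad and S.~Utev.
A new maximal inequality and invariance principle for stationary sequences.
\emph{Ann. Probab.}, 33(2):798--815, 2005.

\bibitem{Pospisil07}
J.~Posp\'{\i}\v{s}il and R.~Tribe.
Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise.
\emph{Stoch. Anal. Appl.}, 25(3):593--611, 2007.

\end{thebibliography}

\end{document}
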